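\documentclass[12pt,a4paper]{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}

\numberwithin{equation}{section}

\begin{document}

\title[Representation of MNCs: a short proof]
{A short proof of the representation theorem for measures of
noncompactness in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short, self-contained proof of the representation
theorem of Chen and Cheng. The theorem provides, for each Banach space
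$X$, a compact Hausdorff space $K$ and an order-preserving affine
$1$-Lipschitz mapping $\T$ from the nonempty bounded subsets of $X$ into
$C(K)^+$ such that every convex measure of noncompactness, or of non
generalized compactness, has the form
\[\mu(B)=\digamma(\T B),\]
where $\digamma$ is monotone, convex and Lipschitz on bounded sets. We
take for $K$ the common zero set of the vectors of $X$ in the
Stone--\v{C}ech compactification of the dual unit sphere. One finite
subcover and one convex combination then give the theorem, with the
original constants. No Banach lattice theory and no differentiability of
convex functions is needed. As an application, we recover the associated
integral inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: (1) to give a short proof of the theorem of
X.~Chen and L.~Cheng \cite{cc} which represents convex measures of
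noncompactness (convex MNCs) and convex measures of non generalized
compactness (convex MNGCs) on a cone of continuous functions; and (2) to
show that the same construction yields their integral inequalities.

As in \cite{cc}, $X$ is an infinite dimensional real Banach space with
closed unit ball $B_X$ and dual $X^*$. We write $S$ for the unit sphere of
$X^*$, $\Omega$ for its closed unit ball with the norm topology, and
$C_b(\Omega)$ for the space of bounded continuous functions on $\Omega$.
The family of nonempty bounded subsets of $X$ is denoted by
$\mathscr B(X)$ and carries the Hausdorff distance $d_H$. A set
$B\in\mathscr B(X)$ has convex hull $\co(B)$, closed convex hull $\cco(B)$
and support function $\sigma_B(x^*)=\sup_{b\in B}\langle x^*,b\rangle$.
Finite subsets of $X$ are understood to be nonempty, and real numbers are
identified with constant functions.

The results fall into two parts. Both statements are due to Chen and
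Cheng; our contribution is the proof.

{\bf Part I. The representation theorem}
(\cite[Theorems 3.11 and 6.5]{cc}; Theorem \ref{main} below).
There are a compact Hausdorff space $K$ and an order-preserving affine
$1$-Lipschitz mapping $\T:\mathscr B(X)\to C(K)^+$, depending only on $X$,
such that each convex MNGC $\mu$ on $X$ factors as
\begin{equation}
\mu=\digamma\circ\T
\end{equation}
with $\digamma$ monotone and convex on the cone $V=\T(\mathscr B(X))$. On
the elements of $V$ of norm at most $r$, the function $\digamma$ is
Lipschitz with constant $\mu((1+r)B_X)$. For sublinear $\mu$, it is
sublinear and $\mu(B_X)$-Lipschitz on all of $V$.

{\bf Part II. The integral inequalities}
(\cite[Theorems 4.8 and 6.6]{cc}; Theorem \ref{int} below).
If $G$ is an integrably bounded family of Bochner integrable functions
$[0,a]\to X$ and $s\mapsto\sigma_{G(s)}\in C_b(\Omega)$ is strongly
measurable, then every convex MNGC $\mu$ satisfies
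\begin{equation}\label{ineq}
\mu\Big(\int_0^\tau G(s)\,ds\Big)\leq
\frac1\tau\int_0^\tau\mu\big(\tau G(s)\big)\,ds,\qquad 0<\tau\leq a.
\end{equation}

The first MNC was defined by K.~Kuratowski \cite{kur} in 1930, and in 1955
G.~Darbo \cite{da} brought it into fixed point theory. Another standard
example is the Hausdorff MNC
\[\beta(B)=\inf\{r>0: B\subset F+rB_X\text{ for some finite }F\subset X\}.\]
Axiomatic treatments were given by J.~Bana\'s and K.~Goebel \cite{bag} and
by J.~Mallet-Paret and R.~D.~Nussbaum \cite{mal}. We follow the
terminology of \cite{cc}.

\begin{definition}
A function $\mu:\mathscr B(X)\to[0,\infty)$ is a {\bf convex MNC} if, for
all $A,B\in\mathscr B(X)$ and $0\leq\lambda\leq1$,

(P1) [{\bf Noncompactness}] $\mu(B)=0$ exactly when $B$ is relatively
compact;

(P2) [{\bf Monotonicity}] $A\subset B$ implies $\mu(A)\leq\mu(B)$;

(P3) [{\bf Convexification invariance}] $\mu(\co(B))=\mu(B)$;

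(P4) [{\bf Convexity}]
$\mu(\lambda A+(1-\lambda)B)\leq\lambda\mu(A)+(1-\lambda)\mu(B)$.

\noindent
We call $\mu$ {\bf sublinear} if moreover $\mu(A+B)\leq\mu(A)+\mu(B)$ and
$\mu(kB)=k\mu(B)$ for $k\geq0$. The regular MNCs of \cite{bag} and the
homogeneous MNCs of \cite{mal} are sublinear.
\end{definition}

\begin{definition}[\cite{ccs,cc}]
Let $\mathscr D$ be a closed subsemigroup of the nonempty bounded closed
convex subsets of $X$, the sum of $A$ and $B$ being $\overline{A+B}$. It
is {\bf fundamental} if (a) its members cover $X$; (b)
$\cco(\pm A\cup\pm B)\in\mathscr D$ for $A,B\in\mathscr D$; and (c)
$\cco(B)\in\mathscr D$ whenever $\emptyset\neq B\subset D\in\mathscr D$.
A {\bf convex MNGC} is a function $\mu:\mathscr B(X)\to[0,\infty)$ which
satisfies (P2)--(P4) and for which there is a fundamental $\mathscr D$
with
\[\mu(B)=0\iff\cco(B)\in\mathscr D.\]
\end{definition}

This notion includes the convex measures of noncompactness, of non-weak
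compactness, of non-super weak compactness, of non-Radon--Nikod\'ym
property and of non-Asplundness.

\begin{remark}\label{finite}
By (a) and (b), each finite set $F$ lies in a member of $\mathscr D$, so
$\cco(F)\in\mathscr D$ by (c). Hence every convex MNGC satisfies

(P0) [{\bf Vanishing on finite sets}] $\mu(F)=0$ for all finite
$F\subset X$.

\noindent
This is all that we shall use about the zero set of $\mu$.
\end{remark}

The only earlier proof of Part I known to us is the one in \cite{cc}. It
starts from the embedding theorem of L.~Cheng, Q.~Cheng, Q.~Shen, K.~Tu
and W.~Zhang \cite{ccs}, in which one builds a Banach lattice from support
functions, passes to a quotient, and represents the quotient as an
abstract $M$ space inside some $C(K)$. Ten preparatory statements follow
\cite[3.1--3.10]{cc}. They establish the invariance properties of $\mu$,
then the monotonicity and continuity of $\digamma$, and finally the
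Lipschitz bound, by means of G\^ateaux derivatives and subdifferentials on
finite dimensional subcones.

Here $K$ and $\T$ are written down explicitly, and two short lemmas
replace both stages. The first turns a strict inequality on $K$ into an
inclusion of sets, up to a finite set. The second makes the finite set a
term of a convex combination, where it contributes nothing. The resulting
estimate shows at once that $\digamma$ is well defined, monotone and
Lipschitz on bounded sets. We use only the existence of the
Stone--\v{C}ech compactification and the Hahn--Banach separation theorem.

Several of the underlying ideas are old. The linearization of convex sets
goes back to H.~R\aa dstr\"om \cite{rad} and, by support functions, to
L.~H\"ormander \cite{hor}. Working with support functions modulo compact
sets is the idea of \cite{ccs}, and Lemma \ref{cover} is a strict form of
the order criterion \cite[Lemma 3.1]{cc}. The points of our $K$ are the
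$w^*$-null ultrafilters on $S$. Testing compactness with $w^*$-null
functionals goes back to Gelfand's criterion; see S.~Schmidt \cite{sch}
for a representation of $\beta$ in separable spaces. Compactifications
have also been used to construct MNCs on spaces of continuous functions
\cite{tur}. Lemma \ref{key} adapts the classical proof that a locally
bounded convex function is locally Lipschitz \cite[Section 1]{ph}.

Sections 2 and 3 contain the whole proof of Part I. Section 4, which is
not needed for that proof, checks that our $\T$ has the further properties
stated in \cite{cc}. Section 5 proves Part II. We do not revisit the
measurability criteria or the Cauchy problem treated in
\cite[Sections 5 and 7]{cc}.

\section{Preliminaries}

In this section we define $K$ and $\T$. Let $L$ be the Stone--\v{C}ech
compactification of the set $S$ with the discrete topology. Thus $L$ is a
compact Hausdorff space in which $S$ is dense, and each bounded function
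$h:S\to\R$ has a unique extension $\widehat h\in C(L)$. By density,
$h\mapsto\widehat h$ is linear and preserves constants and pointwise
maxima. We apply this to the restrictions to $S$ of support functions, and
to the vectors $x\in X$, viewed as the functions
$x^*\mapsto\langle x^*,x\rangle$.

\begin{definition}
Put
\begin{equation}
K=\{p\in L:\widehat x(p)=0\text{ for all }x\in X\},\qquad
\T B=\widehat\sigma_B|_K\quad(B\in\mathscr B(X)),
\end{equation}
and $V=\T(\mathscr B(X))\subset C(K)$.
\end{definition}

The set $K$ is closed in $L$. Since $\dim X=\infty$, any finitely many
vectors are annihilated by some element of $S$, so $K\neq\emptyset$ by
compactness.

\begin{lemma}\label{basic}
Let $A,B\in\mathscr B(X)$ and $a,b\geq0$. Then

{\rm i)} $\T(aA+bB)=a\T A+b\T B$, $\;\T(A\cup B)=\T A\vee\T B$, and
$\T(\co(B))=\T B$;

{\rm ii)} $\T B_X=1$, and $\T F=0$ for every finite $F\subset X$;

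{\rm iii)} $\T$ is order-preserving and $1$-Lipschitz, and $V$ is a convex
cone in $C(K)^+$.
\end{lemma}

\begin{proof}
The identities in i), and $\sigma_{B_X}=1$, hold for support functions on
$S$, and they pass to the extensions. By the definition of $K$ we have
$\T\{x\}=0$ for all $x$, and taking unions gives ii). The union formula
shows that $\T$ preserves order, so $\T B\geq\T\{x\}=0$ for $x\in B$.
Finally, $A\subset B+dB_X$ implies $\T A\leq\T B+d$, whence
$\|\T A-\T B\|\leq d_H(A,B)$.
\end{proof}

\section{Representation of convex measures of noncompactness}

In this section we prove Part I, for MNCs and MNGCs together.

\begin{lemma}\label{cover}
Let $A,C\in\mathscr B(X)$, where $C$ has nonempty interior. If
$\T A<\T C$ at every point of $K$, then $A\subset\co(C+F)$ for some finite
$F\subset X$.
\end{lemma}

\begin{proof}
The open sets
\[U_x=\{p\in L:\widehat\sigma_A(p)<\widehat\sigma_C(p)+\widehat x(p)\},
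\qquad x\in X,\]
cover $L$. Indeed, $K\subset U_0$; and if $p\notin K$, then the linear
functional $x\mapsto\widehat x(p)$ is nonzero, so it takes arbitrarily
large values. Choose a finite subcover $\{U_x:x\in F\}$. Then
\[\sigma_A(x^*)<\sigma_C(x^*)+\max_{x\in F}\langle x^*,x\rangle
=\sigma_{\co(C+F)}(x^*),\qquad x^*\in S.\]
The convex set $\co(C+F)$ has nonempty interior. If some $a\in A$ lay
outside it, the separation theorem would give $x^*\in S$ with
$\langle x^*,a\rangle\geq\sigma_{\co(C+F)}(x^*)$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $\mu:\mathscr B(X)\to[0,\infty)$ satisfy {\rm(P0)} and
{\rm(P2)--(P4)}. If $A,B\in\mathscr B(X)$ and $r,d\geq0$ are such that
$\T A\leq r$ and $\T A\leq\T B+d$, then
\begin{equation}\label{est}
\mu(A)\leq\mu(B)+d\,\mu\big((1+r)B_X\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>d$, choose $\eps>0$ with $d+\eps r<t$, and put $s=1+t+\eps$. At
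every point of $K$,
\[\T(sA)\leq\T B+d+(t+\eps)r<\T B+t(1+r)=\T\big(B+t(1+r)B_X\big).\]
Lemma \ref{cover} provides a finite set, which we write as $\eps F$, such
that $sA\subset\co(B+t(1+r)B_X+\eps F)$. That is,
\[A\subset\co\Big(\frac1s\,B+\frac ts\,(1+r)B_X+\frac\eps s\,F\Big).\]
The weights $1/s$, $t/s$, $\eps/s$ add up to $1$. By (P2), (P3) and two
applications of (P4),
\[\mu(A)\leq\frac1s\,\mu(B)+\frac ts\,\mu\big((1+r)B_X\big)
+\frac\eps s\,\mu(F).\]
Since $\mu(F)=0$ and $s>1$, the right side is at most
$\mu(B)+t\mu((1+r)B_X)$. Let $t\downarrow d$.
\end{proof}

We can now prove the representation theorem.

\begin{theorem}\label{main}
For a Banach space $X$, let $K$ be the compact Hausdorff space and
$\T:\mathscr B(X)\to V\subset C(K)^+$ the order-preserving affine
$1$-Lipschitz mapping of Section 2. Let $\mu$ be a convex MNC, a convex
MNGC or, more generally, any function $\mathscr B(X)\to[0,\infty)$
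satisfying {\rm(P0)} and {\rm(P2)--(P4)}. Then there is a unique function
$\digamma$ on $V$ such that

{\rm i)} $\digamma(\T B)=\mu(B)$ for all $B\in\mathscr B(X)$.

\noindent
Moreover,

{\rm ii)} $\digamma$ is nonnegative, convex and monotone increasing;

{\rm iii)} for each $r\geq0$, $\digamma\leq b_r:=\mu(rB_X)$ on
$V\cap rB_{C(K)}$;

{\rm iv)} for each $r\geq0$, $\digamma$ is Lipschitz on $V\cap rB_{C(K)}$
with constant $c_r:=\mu((1+r)B_X)$;

{\rm v)} if $\mu$ is sublinear, then $\digamma$ is sublinear and
$\mu(B_X)$-Lipschitz on $V$.
\end{theorem}

\begin{proof}
By Remark \ref{finite}, Lemma \ref{key} applies to $\mu$. With $d=0$ and
$r=\|\T A\|$, it shows that $\T A\leq\T B$ implies $\mu(A)\leq\mu(B)$.
Hence i) defines a function on $V$, and this function is nonnegative and
monotone. Since $\T$ is affine, $\digamma$ is convex, and it is sublinear
if $\mu$ is. This proves i) and ii).

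Let $f,g\in V\cap rB_{C(K)}$ and $d=\|f-g\|$. Then $f\leq r=\T(rB_X)$,
which gives iii). Also $f\leq g+d$, so \eqref{est} yields
$\digamma(f)\leq\digamma(g)+c_rd$. Interchanging $f$ and $g$ gives iv). If
$\mu$ is sublinear, then
$\digamma(f)\leq\digamma(g+d\,\T B_X)\leq\digamma(g)+d\mu(B_X)$, and v)
follows in the same way.
\end{proof}

\section{On the cone $V$ and representation by positive functionals}

In this section we show that nothing is lost by using our $\T$ in place of
the mapping of \cite{cc}. It induces the order described in
\cite[Lemma 3.1]{cc}, its norm is the Hausdorff MNC, its range is closed,
and it gives the dual formula of \cite[Theorem 3.12]{cc}.

\begin{proposition}\label{order}
Let $A,B\in\mathscr B(X)$ and $d\geq0$. Then $\T A\leq\T B+d$ if and only
if for each $t>d$ there is a finite $F\subset X$ with
\[A\subset\co(B)+\co(F)+tB_X.\]
In particular, $\|\T A\|=\beta(A)$.
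\end{proposition}

\begin{proof}
For necessity, use Lemma \ref{cover} with $C=B+tB_X$. For sufficiency,
apply $\T$ and let $t\downarrow d$. Taking $B=\{0\}$ and noting that
$\co(F)$ is totally bounded, we see that $\|\T A\|\leq d$ is equivalent to
$\beta(A)\leq d$.
\end{proof}

\begin{proposition}
The cone $V$ is closed in $C(K)$.
\end{proposition}

\begin{proof}
Let $A,C\in\mathscr B(X)$ be convex, with $\|\T A-\T C\|<t$. By
Proposition \ref{order}, there is a set $P=-P$, the convex hull of a
finite set, such that
\[A\subset C+P+tB_X,\qquad C\subset A+P+tB_X.\]
Put $C'=(A+P)\cap(C+tB_X)$. The first inclusion gives
$A\subset C'+P$ and the second gives $C\subset C'+tB_X$. Since also
$C'\subset A+P$ and $C'\subset C+tB_X$, the convex set $C'$ satisfies
$\T C'=\T A$ and $d_H(C,C')\leq t$.

Now let $f\in\overline V$, and take $f_n\in V$ with $f_n\to f$ and
$\|f_{n+1}-f_n\|<2^{-n}$. By induction there are convex sets $C_n$ with
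$\T C_n=f_n$ and $d_H(C_n,C_{n+1})\leq2^{-n}$. The nonempty closed bounded
subsets of a Banach space are complete for $d_H$, so the sets
$\overline{C_n}$ converge to some $C$. As $\T$ is $1$-Lipschitz,
$f=\T C\in V$.
\end{proof}

\begin{lemma}\label{ext}
For $\mu$ as in Theorem \ref{main}, the formula
\[\Phi(f)=\inf\{\mu(B):B\in\mathscr B(X),\ f\leq\T B\},\qquad f\in C(K),\]
defines a continuous monotone convex extension of $\digamma$, which is
sublinear if $\mu$ is. For each $u\in C(K)$ there is a positive functional
$\varphi\in C(K)^*$ with
\begin{equation}\label{sub}
\Phi(f)\geq\Phi(u)+\langle\varphi,f-u\rangle,\qquad f\in C(K).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\leq\Phi(f)\leq\mu(\|f\|B_X)$, and $\Phi$ is monotone. It
extends $\digamma$ because $\digamma$ is monotone, and it inherits
convexity or sublinearity from $\mu$ because $\T$ is affine. A convex
function on a Banach space which is bounded on bounded sets is continuous
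and has a subgradient at every point \cite[Section 1]{ph}. This gives
\eqref{sub}. Putting $f=u-h$ with $h\geq0$ shows that
$\langle\varphi,h\rangle\geq0$.
\end{proof}

\begin{theorem}
If $\mu$ is a sublinear MNGC, then there is a set $M\subset C(K)^*$ of
positive functionals of norm at most $\mu(B_X)$ such that
\[\mu(B)=\max_{\varphi\in M}\langle\varphi,\T B\rangle,
\qquad B\in\mathscr B(X).\]
\end{theorem}

\begin{proof}
Let $M$ consist of the positive functionals $\varphi\leq\Phi$. They
satisfy $\|\varphi\|=\langle\varphi,1\rangle\leq\mu(B_X)$ and
$\langle\varphi,\T B\rangle\leq\mu(B)$. Given $B$, take $\varphi$ as in
\eqref{sub} for $u=\T B$. The choices $f=0$ and $f=2u$ show that
$\langle\varphi,u\rangle=\Phi(u)=\mu(B)$, and then \eqref{sub} says that
$\varphi\in M$.
\end{proof}

\begin{remark}
Let $E_{\mathscr C}$ and $E_{\mathscr K}$ be the closed linear spans in
$C_b(\Omega)$ of the support functions of the bounded and of the compact
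convex sets, respectively. In \cite{cc}, distances in $V$ are computed in
$E_{\mathscr C}/E_{\mathscr K}$. The positive linear contraction
\begin{equation}\label{R}
R:C_b(\Omega)\to C(K),\qquad Rh=\widehat{h|_S}\,\big|_K,
\end{equation}
maps $\sigma_B$ to $\T B$, and it vanishes on $E_{\mathscr K}$ by
Proposition \ref{order}. Hence
$\|\T A-\T B\|\leq\operatorname{dist}(\sigma_A-\sigma_B,E_{\mathscr K})$,
and our Lipschitz estimates hold for the quotient norm as well.

Avoiding the quotient has a further advantage. It is stated in
\cite[Theorem 2.6(i)]{cc} that $E_{\mathscr K}$ is a lattice ideal of
$E_{\mathscr C}$, and in that form the statement fails. In $X=\ell_2$, let
$B=\co(B_X\cup\{2e_1\})$ and
\[h(x^*)=\sigma_B(x^*)-\sigma_{B_X}(x^*)
=\big(2\langle x^*,e_1\rangle-\|x^*\|\big)^+.\]
Then $0\leq h\leq\sigma_{[0,2e_1]}\in E_{\mathscr K}$. However, $h$
vanishes at the points $(e_1+\sqrt3e_n)/2$, $n\geq2$, and equals $1/2$ at
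their $w^*$-limit $e_1/2$. All elements of $E_{\mathscr K}$ are
$w^*$-continuous on $\Omega$, so $h\notin E_{\mathscr K}$. Theorem
\ref{main} shows that the representation theorem is unaffected.
\end{remark}

\section{Applications to integral inequalities}

In this section we prove Part II. Inequalities of this kind arise in the
study of initial-value problems in Banach spaces. Earlier versions are due
to K.~Goebel and W.~Rzymowski \cite{goe}, Bana\'s and Goebel \cite{bag},
and M.~Kunze and G.~Schl\"uchtermann \cite{kun}. As in \cite{cc}, the
proof is Jensen's inequality applied after $\T$.

For a family $G$ of Bochner integrable functions $[0,a]\to X$, write
$G(s)=\{g(s):g\in G\}$ and
$\int_0^\tau G(s)\,ds=\{\int_0^\tau g(s)\,ds:g\in G\}$.

\begin{theorem}\label{int}
Let $\mu$ be a convex MNGC and let $G$ be a nonempty family of Bochner
integrable functions $[0,a]\to X$. Suppose that
$\sup_{g\in G}\|g(s)\|\leq\psi(s)$ a.e.\ for some integrable $\psi$, and
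that $s\mapsto\sigma_{G(s)}\in C_b(\Omega)$ is strongly measurable. Then
$s\mapsto\mu(\lambda G(s))$ is measurable for each $\lambda>0$, and
\eqref{ineq} holds. If $\tau\leq1$ or $\mu$ is sublinear, then
\begin{equation}\label{ineq2}
\mu\Big(\int_0^\tau G(s)\,ds\Big)\leq\int_0^\tau\mu\big(G(s)\big)\,ds.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi$ be as in Lemma \ref{ext} and $R$ as in \eqref{R}. The function
$\mu(\lambda G(s))=\Phi(\lambda R\sigma_{G(s)})$ is measurable because
$\Phi$ and $R$ are continuous. Since $\|\sigma_{G(s)}\|\leq\psi(s)$ a.e.,
the function $s\mapsto\sigma_{G(s)}$ is Bochner integrable.

Put $A=\int_0^\tau G(s)\,ds$. Evaluating at each $x^*\in\Omega$ gives
$\sigma_A\leq\int_0^\tau\sigma_{G(s)}\,ds$. Applying $R$, we obtain
\[\T A\leq u:=\int_0^\tau\T G(s)\,ds.\]
Choose $\varphi$ as in \eqref{sub} for this $u$. Then, for almost all $s$,
\[\mu\big(\tau G(s)\big)\geq\Phi(u)+\langle\varphi,\tau\T G(s)-u\rangle.\]
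The last term has mean zero on $[0,\tau]$, and
$\Phi(u)\geq\Phi(\T A)=\mu(A)$. Averaging gives \eqref{ineq}. Finally,
$\mu(\tau B)\leq\tau\mu(B)$ if $\mu$ is sublinear, and also if
$\tau\leq1$, by (P4) and $\mu(\{0\})=0$. This gives \eqref{ineq2}.
\end{proof}

\end{document}
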